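\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\def\cp#1{\mathbf{#1}}

\begin{document}

\title{Exact Efimov Signatures in the Spectrum of the Bose Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity in a Bose gas can bind two bosons into Efimov trimers. Numerical Virial calculations have shown that these trimers appear in the polaron spectrum when the impurity is light. In this work we solve the problem analytically at second order in the boson density, the lowest order at which trimers enter. At resonance we obtain the off-shell three-body scattering matrix in all partial waves, and from it the Efimov part of the spectrum in closed form, for any mass ratio and any temperature of an ideal Bose gas, including the condensed phase. This gives the weight and shape of every Efimov branch and a quantitative condition for its visibility. It also gives two signatures that do not require a resolved trimer: a log-periodic temperature dependence of the polaron shift and width, and the exact $t^3$ term of the Ramsey signal. Away from resonance the branches follow from a convergent, cutoff-free series.
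\end{abstract}
\maketitle

In a dilute quantum gas, many-body correlations can be built up one particle at a time, and each solved few-body problem gives an exact statement about the gas. The first step that brings a new scale is the three-body one. Near a two-body resonance it produces the Efimov trimers, whose energies form a geometric sequence \cite{Efimov,Braaten}.

The Bose polaron is a simple setting in which to look for this scale. It has been studied by radio-frequency spectroscopy \cite{Aarhus,JILA,MIT,Etrych} and Ramsey interferometry \cite{Skou}, and trimers of one impurity and two bosons have now been detected, also inside a condensate \cite{Chuang,Robens}. Variational calculations show that Efimov states modify the polaron \cite{Levinsen,Yoshida,Christianen}. Closest to the present work, Sun, Zhai and Cui \cite{SZC} computed the impurity self-energy to second order in the fugacity by solving the three-body equation numerically. They found two Efimov branches for $^6$Li in $^{133}$Cs, and argued that a branch is best seen when the trimer size $l_t$ is comparable to the interparticle distance $d$ (see also Ref.~\cite{SunCui}).

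The analytic results for the spectrum, however, leave out Efimov physics. They cover a static impurity \cite{Drescher}, the two-body $t^{3/2}$ law of the Ramsey signal \cite{Parish,Skou}, and the two-body shift and width of a hot gas \cite{Etrych}. For the association of three identical bosons, Ref.~\cite{Tscherbul} derived the scaling of the free--bound overlap with the trimer size, keeping one incoming hyperspherical channel and computing the angular overlap numerically. Exact log-periodic terms are known for other observables, such as Virial coefficients \cite{Virial}, loss rates \cite{Loss} and the spectral tail of a single-component gas \cite{BKP}. To our knowledge there is no such solution for the polaron spectrum.

In this work we provide it. Let $\eta=m_b/m_i$ be the boson-to-impurity mass ratio, $m_r$ the reduced mass, and $\sin\nu=\eta/(1+\eta)$. The Efimov exponent $s_0$ solves $\mu_0(s_0)=1$, where
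\begin{equation}
\mu_0(s)=\frac{2\sinh\nu s}{s\,\sin2\nu\,\cosh(\pi s/2)} .\label{mu0}
\end{equation}
The strength of the Efimov signal is set by the number
\begin{equation}
C=\frac{2\pi s_0\cos^3\nu}{\gamma},\label{C}
\end{equation}
with
\begin{equation}
\gamma\equiv-\mu_0'(s_0)=\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}{2}-\nu\coth\nu s_0 .\label{gamma}
\end{equation}
At resonance, and at second order in the density $n_b$, we find the following.

(i) A trimer of binding energy $\kappa_n^2/(2m_r)$ carries a spectral weight of at most
\begin{equation}
Z_n=C\,g_2\,x_n^2,\qquad x_n=\frac{4\pi n_b}{\kappa_n^3},\label{Z}
\end{equation}
where $g_2$ is the local pair correlation of the bath. Equality holds when thermal momenta are negligible. The line shape at any temperature is Eq.~(\ref{line}).

(ii) In a thermal gas the shift and width of the main polaron line oscillate in $\ln T$ [Eq.~(\ref{Sigma})].

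(iii) In a condensate the $t^{3/2}$ law is followed by a log-periodic $t^3$ term, which we obtain in full [Eq.~(\ref{Ramsey})].

\textit{Formalism.} We use the model of Ref.~\cite{SZC}: one impurity interacts with ideal bosons through a zero-range potential of scattering length $a_s$. We set $\hbar=k_B=2m_r=1$ and write $\int_{\cp p}=\int d^3p/(2\pi)^3$.

Initially the impurity is non-interacting and uncorrelated with the bath, and its momentum $\cp k$ has an arbitrary distribution. The bosons have the momentum distribution $n(\cp p)$, which includes a condensate of density $n_0$. With $H_0$ the kinetic energy, the Ramsey signal and the injection spectrum are
\begin{align}
S(t)&=\langle e^{iH_0t}e^{-iHt}\rangle,\qquad A(\omega)=-\frac1\pi{\rm Im}\,G(\omega+i0),\nonumber\\
G(\omega)&=-i\int_0^\infty dt\,e^{i\omega t}S(t).
\end{align}
For an impurity at rest, $A(\omega)$ is the spectral function $A(\cp k=0,\omega)$.

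Let $U_j$ and $U_{jl}$ denote $e^{iH_0t}e^{-iHt}$ when only boson $j$, or only bosons $j$ and $l$, interact with the impurity. Inclusion and exclusion give the identity
\begin{align}
e^{iH_0t}e^{-iHt}={}&1+\sum_j(U_j-1)\nonumber\\
&+\sum_{j<l}(U_{jl}-U_j-U_l+1)+\cdots .
\end{align}
Hence $G=1/\omega+G^{(1)}+G^{(2)}+\cdots$, where $G^{(j)}$ contains $j$ factors of $n(\cp p)$. The first term is
\begin{equation}
G^{(1)}=\frac{n_b}{\omega^2}\big\langle T_2(\omega+\varepsilon)\big\rangle,\quad
T_2(E)=\frac{4\pi}{a_s^{-1}-\sqrt{-E}},\label{G1}
\end{equation}
averaged over the initial relative energy $\varepsilon$ of the impurity and one boson.

The second term is the connected forward amplitude of the impurity and two bosons. Either boson can be the spectator in the first collision and in the last, so
\begin{equation}
G^{(2)}=\frac{g_2n_b^2}{4\omega^2}\sum_{j,l=1}^2\big\langle \tau(p_j')\,T_3(\cp p_j',\cp p_l';E)\,\tau(p_l')\big\rangle .\label{G2}
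\end{equation}
Here $\cp p'_{1,2}$ are the boson momenta in the three-body rest frame, and
\begin{align}
&\Delta=p_1'^2+p_2'^2+2\sin\nu\;\cp p_1'\!\cdot\cp p_2',\qquad E=\omega+\Delta\equiv-\kappa^2,\nonumber\\
&\tau(p)=T_2(E-p^2\cos^2\nu).
\end{align}
The bracket is the normalized average over $\cp k$ and over the pair distribution
\begin{equation}
N_2=2n(\cp p_1)n(\cp p_2)-(2\pi)^6n_0^2\,\delta(\cp p_1)\delta(\cp p_2).
\end{equation}
The factor 2 accounts for exchange, which is absent for two condensed bosons. The integral of $N_2$ is $g_2n_b^2$, with $g_2=2-n_0^2/n_b^2$. Expanding $n(\cp p)$ in the fugacity $z_b$ and removing the reducible Born term gives back the self-energy of Ref.~\cite{SZC}.

The atom-dimer matrix $T_3$ obeys \cite{STM}
\begin{align}
T_3(\cp p,\cp p')&=X(\cp p,\cp p')+\int_{\cp q}X(\cp p,\cp q)\,\tau(q)\,T_3(\cp q,\cp p'),\nonumber\\
X(\cp p,\cp q)&=-(\kappa^2+p^2+q^2+2\sin\nu\;\cp p\cdot\cp q)^{-1}.\label{STM}
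\end{align}
We solve this equation at $a_s=\infty$, taking $\kappa>0$ for now. Define
\begin{equation}
\cp u=\frac{\cp p\cos\nu}{\kappa},\quad u=\sinh\xi,\quad T_3=-\frac{2\pi^2\cos^3\nu}{\kappa^2}R .\label{scale}
\end{equation}
The variable $\xi$ is known from the $s$-wave problem of identical bosons \cite{Minlos,Gogolin}. The argument below treats all partial waves at once. It is the momentum-space counterpart of Efimov's hyperspherical separability \cite{Efimov}, which was recently used to find the large-momentum tail of the fermionic $T_3$ \cite{Leyronas}.

Equation~(\ref{STM}) becomes $R=K+KR$, with
\begin{align}
&K(\cp u,\cp u')=\frac{1}{2\pi^2Q\cos\nu},\nonumber\\
&Q=\cos^2\nu+u^2+u'^2+2\rho,\qquad \rho=\sin\nu\;\cp u\cdot\cp u' .
\end{align}
The integration measure is $d^3u/\sqrt{1+u^2}$. This is the volume element of hyperbolic space, whose Laplacian is $L_u=(\delta_{ab}+u_au_b)\partial_a\partial_b+3u_a\partial_a$. Direct differentiation gives
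\begin{align}
&L_uQ=6+8u^2+6\rho,\nonumber\\
&(\delta_{ab}+u_au_b)\,\partial_aQ\,\partial_bQ\nonumber\\
&\qquad=4\big[u^2+2\rho+u'^2\sin^2\nu+(u^2+\rho)^2\big],
\end{align}
and therefore
\begin{align}
Q^3L_uQ^{-1}={}&8\big[(u^2+u'^2)\sin^2\nu-u^2u'^2+2\rho+\rho^2\big]\nonumber\\
&-6(1+\rho)Q .
\end{align}
The right-hand side is symmetric in $\cp u$ and $\cp u'$. Thus $L_uK=L_{u'}K$ for every mass ratio.

The regular eigenfunctions of $L_u$, with eigenvalue $-1-s^2$, are $Y_{\ell m}(\hat{\cp u})\chi_{\ell s}(\xi)/u$, where
\begin{equation}
\chi_{0s}=\sin s\xi,\qquad \chi_{\ell s}=\frac{\ell\coth\xi-\partial_\xi}{\sqrt{s^2+\ell^2}}\,\chi_{\ell-1,s}.\label{chi}
\end{equation}
They are complete: $(2/\pi)\int_0^\infty ds\,\chi_{\ell s}(\xi)\chi_{\ell s}(\xi')=\delta(\xi-\xi')$ \cite{Bander}.

Apply $K$ to one of these functions. Integration by parts leaves no surface term, since $K=O(u'^{-2})$, the function is $O(u'^{-1})$, and the surface area is $O(u'^2)$. The result is thus a regular eigenfunction with the same $s,\ell,m$, and hence a multiple $\mu_\ell(s)$ of the original one.

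The multiple can be read off at $u\to\infty$, where $\chi_{\ell s}$ is a combination of $u^{\pm is}$. We put $u'=ru$ and use
\begin{equation}
\int_0^\infty\frac{r^{\pm is}\,dr}{1+2r\cos\vartheta+r^2}=\frac{\pi\sinh s\vartheta}{\sin\vartheta\,\sinh\pi s}.
\end{equation}
With $\cos\vartheta=y\sin\nu$, this gives
\begin{equation}
\mu_\ell(s)=\frac{1}{\cos\nu}\int_{-1}^1dy\,\frac{P_\ell(y)\sinh s\vartheta}{\sin\vartheta\,\sinh\pi s}.\label{mul}
\end{equation}
For $\ell=0$ we recover Eq.~(\ref{mu0}). That function starts at $2\nu/\sin2\nu>1$ and decreases monotonically to zero, because $\coth y-1/y<\tanh y$. So $s_0$ is unique and $\gamma>0$. For $\ell\geq1$ one has $\mu_\ell<1$ as long as $\eta<38.6$, the threshold of the $d$-wave Efimov effect \cite{Higher}.

Now expand $R=\sum_\ell(2\ell+1)P_\ell(\hat{\cp u}\cdot\hat{\cp u}')R_\ell/(4\pi uu')$. The solution is
\begin{align}
R_\ell(\xi,\xi')={}&\frac2\pi\,{\rm P}\!\!\int_0^\infty\! ds\,\frac{\mu_\ell(s)}{1-\mu_\ell(s)}\,\chi_{\ell s}(\xi)\chi_{\ell s}(\xi')\nonumber\\
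&+\delta_{\ell0}\,\frac{2\cot\theta}{\gamma}\,\sin s_0\xi\,\sin s_0\xi',\label{R}
\end{align}
where $\theta=s_0\ln(\kappa/\kappa_*)$ and $\kappa_*$ is the three-body parameter.

The first line solves $R=K+KR$ by completeness. The second line is the only bounded homogeneous solution. Its coefficient is fixed by the three-body boundary condition \cite{Danilov,Braaten}, which requires
\begin{equation}
R_0\propto\sin\Big(s_0\ln\frac{2p\cos\nu}{\kappa_*}\Big)\simeq\sin(s_0\xi+\theta)
\end{equation}
at large $p$. Indeed, $\mu_0/(1-\mu_0)\simeq1/[\gamma(s-s_0)]$ near $s_0$, so the principal value tends to $(2/\gamma)\cos s_0\xi\,\sin s_0\xi'$ as $\xi\to\infty$. The sum of the two lines then has the required phase.

Appendix A continues Eq.~(\ref{R}) to complex and positive energies. Equations~(\ref{G2}) and (\ref{R}) then give the whole second-order spectrum at resonance, with no integral equation and no cutoff. For $\eta>38.6$, each further root of $\mu_\ell=1$ adds a term of the same form with its own three-body parameter, and leaves the $s$-wave terms unchanged.

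All dependence on $\kappa_*$ comes from the second line of Eq.~(\ref{R}). Inserting it in Eq.~(\ref{G2}), with $\tau=-4\pi/(\kappa\cosh\xi)$, we obtain our central formula:
\begin{equation}
G_{\rm Ef}(\omega)=-\frac{s_0C}{2}\,\frac{g_2(4\pi n_b)^2}{\omega^2}\Big\langle\frac{F^2\cot\theta}{\kappa^4}\Big\rangle ,\label{main}
\end{equation}
where $u_j=p_j'\cos\nu/\kappa$ and
\begin{equation}
F=\frac{f(u_1)+f(u_2)}{2},\qquad f(u)=\frac{\sin s_0\xi}{s_0\sinh\xi\cosh\xi}.\label{F}
\end{equation}

\textit{Results.} We first consider the Efimov branches. The poles of $\cot\theta$ lie at $\kappa_n=\kappa_*e^{-n\pi/s_0}$, where $\cot\theta\simeq-2\kappa_n^2/[s_0(E+\kappa_n^2)]$. The $n$-th branch is therefore
\begin{equation}
A_n(\omega)=Z_n\,\frac{\kappa_n^4}{\omega^2}\,\big\langle F^2\,\delta(\omega+\kappa_n^2+\Delta)\big\rangle ,\label{line}
\end{equation}
with $Z_n$ from Eq.~(\ref{Z}) and $F$ evaluated at $\kappa_n$. Since $|f|\leq f(0)=1$ and $|\omega|\geq\kappa_n^2$, the weight $W_n=\int A_n\,d\omega$ obeys $W_n\leq Z_n$. Equality holds when all initial momenta vanish. This proves result (i).

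Table~\ref{Table} lists the constants for the three mixtures of Ref.~\cite{SZC}. That work measures the binding energy $\epsilon^{(n)}$ in units of $E_F=(6\pi^2n_b)^{2/3}/(2m_b)$. In these units
\begin{equation}
Z_n=\frac{4C}{9\pi^2}\,g_2\Big(\frac{1+\eta}{\epsilon^{(n)}}\Big)^3 .
\end{equation}
At large $\eta$ one has $C\propto\eta^{-1/2}$ (Appendix C). At fixed $\epsilon^{(n)}$, mass imbalance therefore enhances a branch as $\eta^{5/2}$. The gain from K-K to Li-Cs is a factor of about 310. It arises because a trimer of given energy is larger when the impurity is light. At fixed $\kappa_nd$, each Li-Cs branch is five times \emph{weaker} than a K-K branch.

\begin{table}[b]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
impurity-boson & $\eta$ & $s_0$ & $\gamma$ & $C$ & $Z_n[\epsilon^{(n)}]^3/g_2$ & $M$\\
\hline
$^{39}$K-$^{39}$K & 1 & 0.414 & 0.860 & 1.96 & 0.707 & 0.74\\
\hline
$^{40}$K-$^{87}$Rb & $87/40$ & 0.653 & 1.091 & 1.45 & 2.10 & 0.79\\
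\hline
$^{6}$Li-$^{133}$Cs & $133/6$ & 1.986 & 0.776 & 0.395 & 221 & 0.21\\
\hline
\end{tabular}
\caption{Values of the closed forms (\ref{mu0})--(\ref{Z}) and (\ref{M}).}\label{Table}
\end{table}

For a Boltzmann gas with the impurity at the same temperature, the momenta $\cp p'_{1,2}$ are distributed as $e^{-\Delta/T}$. Equation~(\ref{line}) becomes
\begin{equation}
A_n(\omega)=Z_n\,\frac{\Delta^2e^{-\Delta/T}}{2T^3}\,\frac{\Phi(U)}{(1+U^2)^2},\label{thermal}
\end{equation}
where $\Delta=-\omega-\kappa_n^2>0$ and $U=\sqrt\Delta/\kappa_n$. The function $\Phi$ is the average of $F^2$ at fixed $\Delta$. Appendix B reduces it to one integral of elementary functions,
\begin{equation}
\Phi(U)=\frac2\pi\int_0^{\pi/2}\!\!d\varphi\,\tilde f\Big[\tilde f+\frac{2(\cos s_0\xi_+-\cos s_0\xi_-)}{s_0^2U^2\sin2\nu}\Big],\label{Phi}
\end{equation}
with $\tilde f=f(U\sin\varphi)\sin2\varphi$ and $\sinh\xi_\pm=U\cos(\varphi\pm\nu)$. This includes all incoming hyperspherical channels.

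The weight has two simple limits. At low temperature, $f\simeq1-(s_0^2+4)u^2/6$ gives $\Phi\simeq1-(s_0^2+4)U^2/6$, and
\begin{equation}
W_n=Z_n\Big[1-\frac{(s_0^2+16)\,T}{2\kappa_n^2}+\cdots\Big].
\end{equation}
For high temperature, note that $W_n=n_b^2\langle|\psi_n|^2\rangle$, where $\psi_n(\cp p_1',\cp p_2')$ is the normalized trimer wave function. Since $\int_{\cp p_1'}\int_{\cp p_2'}e^{-\Delta/T}=[T/(4\pi\cos\nu)]^3$, we have
\begin{equation}
W_n=\zeta\int_{\cp p_1'}\int_{\cp p_2'}|\psi_n|^2e^{-\Delta/T},\qquad \zeta=z_b^2(1+2\eta)^{3/2}.
\end{equation}
Here we used $z_b(1+\eta)^{3/2}=n_b(4\pi/T)^{3/2}$. Thus $W_n\leq\min(Z_n,\zeta)$, and $W_n\to\zeta$ for $\kappa_n^2\ll T$.

We can now quantify the visibility of a branch. The first-order spectrum at $\omega<0$ is a thermal wing. By Eq.~(\ref{G1}), for $|\omega|\gg T$,
\begin{align}
A^{(1)}&=\frac{n_b(4\pi/T)^{3/2}}{\pi^2\omega^2}\int_{|\omega|}^\infty\! d\varepsilon\,e^{-\varepsilon/T}\sqrt{\frac{\varepsilon}{\varepsilon-|\omega|}}\nonumber\\
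&\simeq\frac{8n_b\,e^{-|\omega|/T}}{T|\omega|^{3/2}} .
\end{align}
For $(s_0^2+16)T\ll\kappa_n^2$ the branch (\ref{thermal}) peaks at $\Delta=2T$, with height $2e^{-2}Z_n/T$. At that frequency
\begin{equation}
\frac{A_n}{A^{(1)}}\simeq2\pi C\,x_n\,e^{\kappa_n^2/T}.\label{contrast}
\end{equation}
The estimate $l_t\sim d$ of Ref.~\cite{SZC} thus splits into two conditions. The density fixes the signal, $Cg_2x_n^2\propto(l_t/d)^6$, which must exceed the detection threshold. The temperature fixes the contrast: the branch rises above the wing once $\kappa_n^2>T\ln[1/(2\pi Cx_n)]$.

We turn to the main polaron line in the same Boltzmann gas. Its shift and half-width are the real part and minus the imaginary part of the thermally averaged on-shell self-energy. At first order, Eq.~(\ref{G1}) gives the known result \cite{Etrych}
\begin{equation}
\Sigma^{(1)}=-\frac{i}{\pi}z_b(1+\eta)^{3/2}\,T,
\end{equation}
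which has no shift.

The $\kappa_*$-dependent part at second order is $\Sigma_{\rm Ef}=\lim_{\omega\to0}\omega^2G_{\rm Ef}$. In this limit $\kappa=-i\sqrt\Delta$, so that $U=\sqrt\Delta/\kappa=i$. Appendix B shows that
\begin{equation}
\Phi(i)=\frac{2\gamma\sinh\pi s_0}{\pi s_0^2}.\label{Phii}
\end{equation}
Equation~(\ref{main}) then gives
\begin{equation}
\Sigma_{\rm Ef}=-\frac{\zeta\sinh\pi s_0}{2\pi}\int_0^\infty d\Delta\,e^{-\Delta/T}\cot\theta .
\end{equation}
Since ${\rm Im}\,\theta=-\pi s_0/2<0$, we can integrate the series
\begin{equation}
\cot\theta=i+2i\sum_{j\geq1}e^{-2ij\theta}\label{cot}
\end{equation}
term by term. This yields result (ii):
\begin{align}
\Sigma_{\rm Ef}={}&-\frac{i\zeta T\sinh\pi s_0}{2\pi}\Big[1\nonumber\\
&+2\sum_{j\geq1}e^{-\pi js_0}\,\Gamma(1-ijs_0)\Big(\frac{\kappa_*^2}{T}\Big)^{ijs_0}\Big].\label{Sigma}
\end{align}

All other terms up to this order contain no energy scale but $T$. At fixed $z_b$ they only add a constant to $\Sigma/T$, which we do not evaluate. Equation~(\ref{Sigma}) is therefore the leading violation of scale invariance. Its first harmonic modulates the shift and the half-width in quadrature, with amplitude $Mz_b|\Sigma^{(1)}|$, where
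\begin{equation}
M=\frac{1-e^{-2\pi s_0}}{2}\,(1+\sin\nu)^{3/2}\sqrt{\frac{\pi s_0}{\sinh\pi s_0}} .\label{M}
\end{equation}
No trimer has to be resolved, and no mass imbalance is needed: $M$ is larger for K-Rb than for Li-Cs. The advantage of Li-Cs is its short period, a factor of about 24 in temperature. For K-Rb only part of a period is accessible, and the effect appears as a drift of $\Sigma/T$ with $\ln T$.

Next we take an impurity at rest in a pure condensate. Then $g_2=1$, $\kappa^2=-\omega$, and only $\ell=0$ contributes. Letting $\xi,\xi'\to0$ in Eq.~(\ref{R}), we find
\begin{align}
\omega G&=1+x+x^2\Big(B+\frac{s_0C}{2}\cot\theta\Big)+\cdots,\label{GBEC}\\
B&=\cos^3\nu\;{\rm P}\!\!\int_0^\infty ds\,\frac{s^2\mu_0(s)}{1-\mu_0(s)},\label{B}
\end{align}
with $x=4\pi n_b/\kappa^3$. For ${\rm Im}\,\omega>0$ the series (\ref{cot}) converges, and $\kappa^{-2\lambda}/\omega$ is the transform of $(it)^\lambda/\Gamma(1+\lambda)$. This yields result (iii):
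\begin{align}
S(t)={}&1+\frac{4\pi n_b(it)^{3/2}}{\Gamma(5/2)}+(4\pi n_b)^2(it)^3\Big[\frac{2B+is_0C}{12}\nonumber\\
&+is_0C\sum_{j\geq1}\frac{(i\kappa_*^2t)^{ijs_0}}{\Gamma(4+ijs_0)}\Big]+\cdots .\label{Ramsey}
\end{align}
The terms of the sum fall off as $j^{-7/2}$. The $t^{3/2}$ term is the known two-body law \cite{Parish,Skou}, and the $t^3$ term is the complete three-body correction to it. Appendix C checks Eqs.~(\ref{Z}) and (\ref{Ramsey}) against independent solutions for a very light and a very heavy impurity.

Finally we move away from resonance. Bound trimers have $\alpha\equiv1/(\kappa a_s)<1$. A finite $a_s$ multiplies $\tau$ by $1+v$, where $v(\xi)=\alpha/(\cosh\xi-\alpha)$. The $s$-wave solution $R^\alpha$ thus obeys
\begin{equation}
R^\alpha=R_0+R_0\,v\,R^\alpha
\end{equation}
with measure $d\xi$. Since $v$ decays exponentially, the three-body boundary condition is preserved.

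Let $\bar R$ be the first line of Eq.~(\ref{R}) for $\ell=0$, and define $\phi=(1-\bar Rv)^{-1}\sin s_0\xi$. The kernel $\bar R$ is bounded and $v$ is integrable. By Hadamard's inequality, the $m$-th term of the Fredholm determinant is at most $m^{m/2}(\|\bar R\|_\infty\|v\|_1)^m/m!$, and the minor is bounded in the same way. So $\phi$ is a ratio of two explicit series that converge for all $\alpha<1$.

The second line of Eq.~(\ref{R}) has rank one and can be summed exactly. It contributes $\phi(\xi)\phi(\xi')/D$ to $R^\alpha$, where
\begin{equation}
D=\frac\gamma2\tan\theta-\int_0^\infty d\xi\,v(\xi)\,\phi(\xi)\sin s_0\xi .
\end{equation}
The trimers are the zeros of $D$. Taking the residue, we find that Eqs.~(\ref{Z}) and (\ref{line}) still give the branch, with the actual $\kappa_n$ and the replacements
\begin{align}
f&\to\frac{(1-\alpha)\,\phi(\xi)}{\phi'(0)\sinh\xi\,(\cosh\xi-\alpha)},\nonumber\\
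C&\to C_\alpha=\frac{\pi\cos^3\nu\;\phi'(0)^2}{(1-\alpha)^2\,\kappa\,dD/d\kappa}.
\end{align}

To first order in $\alpha$ we have $v=\alpha\,{\rm sech}\,\xi$. Using $\int_0^\infty d\xi\,\cos s\xi\,{\rm sech}\,\xi=(\pi/2)\,{\rm sech}(\pi s/2)$, we get $D=(\gamma/2)(\tan\theta-s_0h\alpha)$ and $\phi'(0)=s_0(1+q\alpha)$, with
\begin{align}
h&=\frac{\pi(1-{\rm sech}\,\pi s_0)}{2\gamma s_0},\nonumber\\
q&=\frac{1}{2s_0}{\rm P}\!\!\int_{-\infty}^\infty\! ds\,\frac{s\,\mu_0}{1-\mu_0}\,{\rm sech}\frac{\pi(s-s_0)}2 .
\end{align}
Thus $\kappa_n$ shifts by $h/a_s$, the analogue of the known slope for identical bosons \cite{Castin}, and
\begin{equation}
C_\alpha=C\big[1+(2+2q-h)\alpha+O(\alpha^2)\big].
\end{equation}

\textit{Discussion and Outlook.} We have obtained analytically the three-body contribution to the Bose polaron spectrum, which Ref.~\cite{SZC} computed numerically for a hot gas. The solution extends to the condensed phase, fixes the strength of every Efimov branch, and shows that the main polaron line itself carries the Efimov scale.

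What is exact is the second-order coefficient of the zero-range model. We have not bounded the higher orders, which involve four or more bodies. By power counting they are small when $x_n\ll1$ for a branch in a cold gas, when $n_bt^{3/2}\ll1$ in Eq.~(\ref{Ramsey}), and when $z_b(1+\eta)^{3/2}\ll1$ in Eq.~(\ref{Sigma}). The hybridization of a trimer with the attractive polaron occurs at $x_n\sim1$, where a Dyson resummation remains an approximation.

For example, the second Li-Cs trimer has $\epsilon^{(2)}=6.09$ at $n_b=2\times10^{14}\,$cm$^{-3}$ \cite{SZC}, so $x_2\approx1.6$. At one tenth of that density $x_2\approx0.16$, and Eq.~(\ref{Z}) predicts a weight of about $1\%$ in a condensate.

Three-body loss is included by the standard replacement $\theta\to\theta-i\eta_*$ \cite{Braaten} in Eq.~(\ref{main}). It multiplies the $j$-th harmonic in Eqs.~(\ref{Sigma}) and (\ref{Ramsey}) by $e^{-2j\eta_*}$. Boson-boson interactions and finite-range corrections are not included. Neither are the exchange correlations that arise when the impurity is made by flipping the spin of a thermal bath atom \cite{Etrych}.

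The method also applies to the Fermi polaron. There $K\to-K$, the terms of Eq.~(\ref{G2}) acquire the sign $(-1)^{j+l}$, and $N_2=2n(\cp p_1)n(\cp p_2)$. For $\eta>13.6$ the equation $-\mu_1=1$ has a root $s_1$ \cite{Efimov}. At small momenta $\chi_{1s}\simeq s\sqrt{1+s^2}\,\xi^2/3$, so $F^2$ is replaced by $(1+s_1^2)|\cp u_1-\cp u_2|^2/12$. A deep trimer then has the weight
\begin{equation}
Z_n^{F}=\frac{2\pi s_1(1+s_1^2)\cos^5\nu}{3|\mu_1'(s_1)|}\,x_n^2\,\frac{\langle p^2\rangle}{\kappa_n^2},
\end{equation}
where $\langle p^2\rangle$ is the mean squared fermion momentum. Efimov branches of the Fermi polaron thus fade as $(l_t/d)^8$, faster than those of the Bose polaron.

\textit{Appendix A: Continuation in energy.} By Eq.~(\ref{chi}), the first line of Eq.~(\ref{R}) is obtained by applying $(\ell\coth\xi-\partial_\xi)\cdots(\coth\xi-\partial_\xi)$, and the same operator in $\xi'$, to $r_\ell(\xi-\xi')-r_\ell(\xi+\xi')$. Here
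\begin{equation}
r_\ell(y)={\rm P}\!\!\int_{-\infty}^\infty\frac{ds}{2\pi}\,\frac{e^{isy}\,\mu_\ell(s)}{[1-\mu_\ell(s)]\prod_{j=1}^\ell(s^2+j^2)} .
\end{equation}
For $|{\rm Re}\,s|\geq1$, Eq.~(\ref{mul}) gives $|\mu_\ell|\leq{\rm const}\times e^{-(\pi/2-\nu)|{\rm Re}\,s|}$, uniformly in ${\rm Im}\,s$. The even function $r_\ell$ is thus analytic for $|{\rm Im}\,y|<\pi/2-\nu$.

Choose $\Lambda$ such that $|\mu_\ell|<1/2$ for $|{\rm Re}\,s|\geq\Lambda$. For $y>0$ the tails of the contour can be turned onto the half-lines $\pm\Lambda+i[0,\infty)$ without crossing a pole. The new integral is analytic for all ${\rm Re}\,y>0$.

On the physical sheet ${\rm Re}\,\kappa>0$. There
\begin{equation}
\frac{d\xi}{dp}=\frac{\cos\nu}{\sqrt{\kappa^2+p^2\cos^2\nu}}
\end{equation}
has a positive real part. Hence ${\rm Re}(\xi\pm\xi')>0$ for $p>p'$, while $\xi-\xi'=0$ for $p=p'$. The formula therefore defines $T_3$ on the whole sheet, and positive energies are its boundary values.

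\textit{Appendix B: The shell average.} Introduce the Jacobi momenta $\cp q_1=\cp p_1'\cos\nu$ and $\cp q_2=\cp p_2'+\cp p_1'\sin\nu$, for which $\Delta=q_1^2+q_2^2$. Write $u_1=U\sin\varphi$ and $u_2=U\sin\varphi'$. The normalized measure on the shell is $(2/\pi)\sin^22\varphi\,d\varphi\,dy$, with $y=\hat{\cp q}_1\cdot\hat{\cp q}_2$. From $\cp p_2'\cos\nu=\cp q_2\cos\nu-\cp q_1\sin\nu$ we have
\begin{align}
\sin^2\varphi'={}&\cos^2\nu\cos^2\varphi+\sin^2\nu\sin^2\varphi\nonumber\\
&-\tfrac12\,y\sin2\nu\sin2\varphi .
\end{align}
The measure becomes $4\sin2\varphi\sin2\varphi'\,d\varphi\,d\varphi'/(\pi\sin2\nu)$, where $\sin\varphi'$ runs from $|\cos(\varphi+\nu)|$ to $\cos(\varphi-\nu)$.

By symmetry, $\Phi$ is the average of $f(u_1)[f(u_1)+f(u_2)]/2$. In the cross term,
\begin{equation}
f(u_2)\sin2\varphi'\,d\varphi'=\frac{2\sin s_0\xi_2}{s_0U^2}\,d\xi_2 .
\end{equation}
Integrating over $\xi_2$ gives Eq.~(\ref{Phi}).

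At $U=i$ we have $\tilde f=2\sinh(s_0\varphi)/s_0$ and $\xi_\pm=i(\pi/2-|\varphi\pm\nu|)$. Let $\varphi_<$ and $\varphi_>$ be the smaller and the larger of $\varphi$ and $\nu$. Using $\mu_0(s_0)=1$ to eliminate $\sin2\nu$, we obtain $\Phi(i)=8(I_1+I_2)/(\pi s_0^2)$, with
\begin{align}
I_1&=\int_0^{\pi/2}d\varphi\,\sinh^2s_0\varphi=\frac{\sinh\pi s_0}{4s_0}-\frac\pi4,\nonumber\\
I_2&=\frac{\cosh(\pi s_0/2)}{\sinh\nu s_0}\int_0^{\pi/2}d\varphi\,\sinh s_0\varphi\nonumber\\
&\qquad\times\sinh s_0\varphi_<\;\sinh\big[s_0(\tfrac\pi2-\varphi_>)\big]\nonumber\\
&=\frac{\sinh\pi s_0}{4}\Big(\frac\pi2\coth\frac{\pi s_0}2-\nu\coth\nu s_0\Big).
\end{align}
Since $\coth y-2/\sinh2y=\tanh y$, Eq.~(\ref{gamma}) gives $I_1+I_2=(\gamma/4)\sinh\pi s_0$. This is Eq.~(\ref{Phii}).

\textit{Appendix C: Benchmarks.} For a very light impurity, Eq.~(\ref{mu0}) gives $s_0\cos\nu\to\Omega$, where $\Omega e^\Omega=1$, and $\gamma s_0\to1+\Omega$. Thus $C\to2\pi\Omega^2\cos\nu/(1+\Omega)$, with $\cos\nu\simeq\sqrt{2/\eta}$. The branches become dense, and in a condensate their weight per unit $\ln\kappa$ is
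\begin{equation}
\frac{s_0Z_n}{\pi}\to\frac{2\Omega^3}{1+\Omega}\,x^2 .\label{BO}
\end{equation}

The same quantity follows independently by treating the bosons as fixed random scatterers. Two of them at distance $r=\Omega/\kappa$ bind the impurity in the orbital
\begin{equation}
\psi=\sqrt{\frac{\kappa}{4\pi(1+\Omega)}}\,\Big(\frac{e^{-\kappa r_1}}{r_1}+\frac{e^{-\kappa r_2}}{r_2}\Big).
\end{equation}
Its squared overlap with zero momentum is $|\int\psi|^2=16\pi/[(1+\Omega)\kappa^3]$. There are $2\pi n_b^2r^3$ such pairs per unit volume and unit $\ln\kappa$. The product of these two factors is exactly Eq.~(\ref{BO}).

For a very heavy impurity, $\mu_0\to{\rm sech}(\pi s/2)$, $s_0\to0$ and $C\to8/\pi$. The $\cot\theta$ term of Eq.~(\ref{GBEC}) vanishes at any fixed $\theta$ away from a trimer, and
\begin{equation}
B\to\int_0^\infty\frac{s^2\,ds}{2\sinh^2(\pi s/4)}=\frac{16}{3\pi}.
\end{equation}
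Then $B/6=1/[2\Gamma(5/2)^2]$. Equation~(\ref{Ramsey}) becomes the second-order expansion of $\exp[4\pi n_b(it)^{3/2}/\Gamma(5/2)]$, the exact signal of a static impurity in an ideal condensate \cite{Drescher}.

\begin{thebibliography}{99}
\bibitem{Efimov} V. Efimov, Phys. Lett. B {\bf 33}, 563 (1970); Nucl. Phys. A {\bf 210}, 157 (1973).
\bibitem{Braaten} E. Braaten and H.-W. Hammer, Phys. Rep. {\bf 428}, 259 (2006).
\bibitem{Aarhus} N. B. J{\o}rgensen {\it et al.}, Phys. Rev. Lett. {\bf 117}, 055302 (2016).
\bibitem{JILA} M.-G. Hu {\it et al.}, Phys. Rev. Lett. {\bf 117}, 055301 (2016).
\bibitem{MIT} Z. Z. Yan, Y. Ni, C. Robens, and M. W. Zwierlein, Science {\bf 368}, 190 (2020).
\bibitem{Etrych} J. Etrych {\it et al.}, arXiv:2508.06493.
\bibitem{Skou} M. G. Skou {\it et al.}, Nat. Phys. {\bf 17}, 731 (2021).
\bibitem{Chuang} A. Y. Chuang {\it et al.}, arXiv:2411.04820.
\bibitem{Robens} C. Robens {\it et al.}, arXiv:2606.20440.
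\bibitem{Levinsen} J. Levinsen, M. M. Parish, and G. M. Bruun, Phys. Rev. Lett. {\bf 115}, 125302 (2015).
\bibitem{Yoshida} S. M. Yoshida, S. Endo, J. Levinsen, and M. M. Parish, Phys. Rev. X {\bf 8}, 011024 (2018).
\bibitem{Christianen} A. Christianen, J. I. Cirac, and R. Schmidt, Phys. Rev. Lett. {\bf 128}, 183401 (2022).
\bibitem{SZC} M. Sun, H. Zhai, and X. Cui, Phys. Rev. Lett. {\bf 119}, 013401 (2017); arXiv:1702.06303.
\bibitem{SunCui} M. Sun and X. Cui, Phys. Rev. A {\bf 96}, 022707 (2017).
\bibitem{Drescher} M. Drescher, M. Salmhofer, and T. Enss, Phys. Rev. A {\bf 103}, 033317 (2021).
\bibitem{Parish} M. M. Parish and J. Levinsen, Phys. Rev. B {\bf 94}, 184303 (2016).
\bibitem{Tscherbul} T. V. Tscherbul and S. T. Rittenhouse, arXiv:1103.5902.
\bibitem{Virial} Y. Castin and F. Werner, Can. J. Phys. {\bf 91}, 382 (2013); C. Gao, S. Endo, and Y. Castin, EPL {\bf 109}, 16003 (2015).
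\bibitem{Loss} B. S. Rem {\it et al.}, Phys. Rev. Lett. {\bf 110}, 163202 (2013); D. S. Petrov and F. Werner, Phys. Rev. A {\bf 92}, 022704 (2015).
\bibitem{BKP} E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. {\bf 106}, 153005 (2011).
\bibitem{STM} G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP {\bf 4}, 648 (1957).
\bibitem{Minlos} R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP {\bf 14}, 1315 (1962).
\bibitem{Gogolin} A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. {\bf 100}, 140404 (2008).
\bibitem{Leyronas} X. Leyronas and F. Werner, arXiv:2608.15324.
\bibitem{Bander} M. Bander and C. Itzykson, Rev. Mod. Phys. {\bf 38}, 346 (1966).
\bibitem{Higher} S. Endo, P. Naidon, and M. Ueda, Few-Body Syst. {\bf 51}, 207 (2011); K. Helfrich and H.-W. Hammer, J. Phys. B {\bf 44}, 215301 (2011).
\bibitem{Danilov} G. S. Danilov, Sov. Phys. JETP {\bf 13}, 349 (1961).
\bibitem{Castin} Y. Castin and F. Werner, Phys. Rev. A {\bf 83}, 063614 (2011).
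\end{thebibliography}
\end{document}
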